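\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\X}{\mathcal X}
\newcommand{\cX}{\overline{\mathcal X}}
\newcommand{\Z}{\mathcal Z}
\newcommand{\wY}{\mathsf Y}
\newcommand{\wH}{\mathsf H}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A geometric model for $\mathrm{Gr}(3,n)$]{A geometric model of the Grassmannian cluster categories of type $(3,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
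The cluster category of the Grassmannian $\mathrm{Gr}(3,n)$ is wild for $n\geq 10$, but the irreducible components of its module varieties are indexed by non-elliptic webs in a disc. We prove that the dimension of the first extension group between general modules in any two components is the sum of the negative and the positive intersection numbers of the two webs, less an explicit term for shared endpoints. The formula applies to all pairs of rigid modules and also to components without a dense orbit.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 4$, and consider the quiver with vertices $\mathbb Z/n$ and arrows $x\colon i-1\to i$ and $y\colon i\to i-1$. Let $B$ be its completed path algebra over $\C$ modulo the relations $xy=yx$ and $x^{n-3}=y^3$. The element $t=xy$ is central. The $B$-modules which are free of finite rank over $\C[[t]]$ form the \emph{Grassmannian cluster category} $\CM(B)$ of Jensen, King and Su~\cite{jks}. It has finite type for $n\leq 8$, is tame for $n=9$, and is wild for $n\geq10$.

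Take a disc with $n$ marked points, numbered anticlockwise. We call a non-elliptic $\mathrm{SL}_3$-web \emph{admissible of weight} $a=(a_1,\dots,a_n)$ if all its legs point towards the boundary, $a_i$ of them end at the marked point $i$, and no two adjacent legs at one marked point start at the same vertex. Such webs $V$ index the irreducible components $\Z(V)$ of the varieties of modules in $\CM(B)$.

Let $I^-(V,W)$ be the least total weight of the crossings of two webs, over all their positions, when a negative crossing has weight $2/3$ and a positive crossing has weight $1/3$. At a shared marked point we place the legs of $V$ just after those of $W$. Put $I^+(V,W)=I^-(W,V)$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $V$ and $W$ be admissible webs of weights $a$ and $b$. For a general pair $(M,N)\in\Z(V)\times\Z(W)$,
\[
\dim\Ext^1_B(M,N)=I^-(V,W)+I^+(V,W)-\frac23\sum_{i=1}^n a_ib_i .
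\]
\end{theorem}

The pattern for this statement is the theorem of Baur and Marsh~\cite{bm}. There, extensions in a tube are counted by the negative crossings of oriented arcs, and extensions in the cluster tube by the negative and positive crossings together. Crossing formulas are also known for the cluster categories of polygons~\cite{ccs}, which correspond to $\mathrm{Gr}(2,n)$, and of more general marked surfaces~\cite{zzz,qz}. None of these categories is wild. In a wild category one cannot expect to list the indecomposable objects, so we use the irreducible components instead.

For general Grassmannians, extensions between modules of rank one were computed by Baur and Bogdanic~\cite{bb}; see also~\cite{acfgs}. In our setting this is the case where each web has a single vertex. Christ~\cite{ch} relates cluster categories of higher rank to Fukaya categories with coefficients, a viewpoint which suggests counting extensions by crossings.

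Non-elliptic webs are due to Kuperberg~\cite{ku}, and their role in the cluster algebra of $\mathrm{Gr}(3,n)$ was proposed by Fomin and Pylyavskyy~\cite{fp}. The indexing of components by webs combines bijections of Spaltenstein~\cite{sp} and of Khovanov and Kuperberg~\cite{kk}. The weighted intersection number was introduced by Shen, Sun and Weng~\cite{ssw}. They show that intersection with the arcs and tripods of a triangulation gives tropical coordinates on webs, and they expect it to realise the Fock--Goncharov pairing in general. Related minimal networks in affine buildings appear in work of Le~\cite{le}. Theorem~\ref{t:main} gives this number a homological meaning for an arbitrary pair of admissible webs.

The proof compares three numbers: the intersection number $I^-$, a normalised dimension $\iota$ of a space of homomorphisms, and a maximum $\ell$ of a linear function on subobjects. Bounds such as $\ell\leq\iota$ are familiar from the theory of general representations~\cite{sc,fei}. The main point is the inequality $I^-\leq\ell$, for which a position of the two webs has to be constructed. We do this by degenerating flags step by step, somewhat as in Vakil's geometric Littlewood--Richardson rule~\cite{va}, and we use supermodularity to choose each step.

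In Section 2 we describe modules by chains and attach a variety of chains to each web. In Section 3 we define intersection numbers and prove $\iota\leq I^-$. In Section 4 we prove $I^-\leq\ell\leq\iota$. In Section 5 we deduce Theorem~\ref{t:main}.

\section{Modules and webs}

\subsection{Chains}

Let $R=\C[t]/(t^3)$ and write $[a]=R/(t^a)$. A \emph{chain} of rank $r$ is a sequence of submodules
\[
0=M_0\subseteq M_1\subseteq\dots\subseteq M_m=R^r .
\]
Its \emph{steps} are the quotients $M_i/M_{i-1}$. Sets of chains are understood to be closed under isomorphism. The \emph{trivial chain} $T_j$ is $0$ before position $j$ and $R$ from position $j$ onwards. Since $R$ is self-injective, $T_j$ is a direct summand of every chain whose $j$th step has a non-zero free summand. For chains of the same length put
\[
h(M,N)=\dim\{f\in\Hom_R(M_m,N_m): f(M_i)\subseteq N_i\text{ for all }i\}.
\]
This is an upper semicontinuous function of $(M,N)$.

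Regarding the arrows $x$ as inclusions, an object of $\CM(B)$ is a sequence of $\C[[t]]$-lattices $L_0\subseteq\dots\subseteq L_n=t^{-3}L_0$ with $tL_i\subseteq L_{i-1}$. Up to isomorphism it is the same as the chain $M_i=L_i/L_0$, which has semisimple steps. Its \emph{weight} is the sequence $a$ of the dimensions of these steps. We write $\mathcal S(a)$ for the projective variety of all such chains of weight $a$.

\begin{prop}\label{p:ext}
If $M,N\in\CM(B)$ have ranks $r,s$ and weights $a,b$, then
\[
\dim\Ext^1_B(M,N)=h(M,N)+h(N,M)-3rs-\sum_i a_ib_i .
\]
\end{prop}

\begin{proof}
Let $\pi M$ be the quotient of $M$ by the submodule generated by $L_0$. It is a module over the preprojective algebra $\Pi$ of type $A_{n-1}$. By~\cite[\S4]{jks}, the functor $\pi$ is full, kills exactly the maps factoring through sums of copies of the projective at $0$, and preserves $\Ext^1$.

Let $L'_i$ be the lattices of $N$, and let $\alpha$ and $\beta$ be the sums of the last three entries of $a$ and $b$. Inside $\Hom(L_0,L'_0)$, the space $\Hom_B(M,N)$ has codimension $3rs-h(M,N)$. The maps killed by $\pi$ are those with $f(L_{n-3})\subseteq L_0'$, and they have codimension $s(3r-\alpha)$. Hence $\dim\Hom_\Pi(\pi M,\pi N)=h(M,N)-s\alpha$.

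The successive differences of the dimension vector of $\pi M$ are $a_i-ru_i$, where $u=(0,\dots,0,1,1,1)$. So the Cartan pairing of the two dimension vectors is
\[
\sum_i(a_i-ru_i)(b_i-su_i)=\sum_i a_ib_i-s\alpha-r\beta+3rs .
\]
By~\cite[Lemma 1]{cb}, the dimension of $\Ext^1_\Pi$ is the sum of the dimensions of the $\Hom$-spaces in both directions, minus this pairing.
\end{proof}

The \emph{type} of an $R$-module $X\cong[1]^p\oplus[2]^q\oplus R^f$ is $(p,q)$. We need a concrete form of the stable category of $R$. Let $\mathcal P$ be the category of finite dimensional spaces $P=P^1\oplus P^2$ with an operator $\partial$ which maps each summand to the other and has $\ker\partial=\operatorname{im}\partial$. Writing $X[t^a]$ for the kernel of $t^a$, put
\[
P(X)^1=X[t]/t^2X,\qquad P(X)^2=X[t^2]/tX ,
\]
with $\partial$ induced by the inclusion in degree $1$ and by $t$ in degree $2$. Inspection of $[1]$ and $[2]$ shows that this is an equivalence from the stable category to $\mathcal P$. The type is the pair of ranks of $\partial$ on $P^1$ and on $P^2$, and $\dim P^1=\dim P^2=p+q$.

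\subsection{Webs}

We draw the disc as the upper half-plane. A \emph{web} is an embedded oriented graph, taken up to isotopy, whose interior vertices are trivalent sources or sinks and whose other vertices are univalent and lie on the real line. From now on, vertex means interior vertex. The half-edges at the real line are the \emph{legs}, numbered $1,\dots,m$ from left to right. A leg has \emph{type} $1$ if it points towards the boundary and type $2$ otherwise. A web is \emph{non-elliptic} if every component has a leg and every internal face has at least six sides.

\emph{Gap} $i$ is the boundary interval between legs $i$ and $i+1$. Gap $0$, which is also gap $m$, contains $\infty$. A web has a \emph{cap}, a $\wY$ or an $\wH$ at a gap if the face there is bounded by the gap and by a path with $0$, $1$ or $2$ vertices respectively. Such a feature is \emph{removed} by cutting off a neighbourhood of that face. Give the gap \emph{curvature} $3$, $2$ or $1$ in these three cases and $0$ otherwise. The next lemma is standard.

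\begin{lemma}\label{l:curv}
The gaps of a non-empty non-elliptic web have total curvature at least $6$.
\end{lemma}

\begin{proof}
Let $v(f)$ be the number of vertices on a face $f$. For a connected web, Euler's formula says that the sum of $3-v(f)$ over the faces at the gaps, plus the sum of $6-v(f)$ over the internal faces, is $6$. A disconnected web has two components whose legs are cyclically consecutive. Each loses only one of its gaps, so each contributes at least $3$.
\end{proof}

A transverse path from gap $0$ to gap $i$ has weight $(p,q)$ if $p$ edges cross it from left to right and $q$ from right to left. In a non-elliptic web there is a least such weight $\lambda_i$ for the order generated by $(2,-1)$ and $(-1,2)$~\cite{ku}. We call $(\lambda_0,\dots,\lambda_m)$ the \emph{path} of the web. The difference $\lambda_i-\lambda_{i-1}$ is one of the following vectors, and determines the \emph{state} of leg $i$.
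\[
\begin{array}{c|ccc}
 &\text{state }1&\text{state }0&\text{state }-1\\ \hline
\text{type }1&(1,0)&(-1,1)&(0,-1)\\
 &0\subset[1]&[1]\subset[2]&[2]\subset[3]\\[1mm]
\text{type }2&(0,1)&(1,-1)&(-1,0)\\
 &0\subset[2]&[2]\subset[1]\oplus[3]&[1]\subset[3]
\end{array}
\]
Below each vector is an indecomposable inclusion of $R$-modules which changes the type by that vector. Its cokernel is $[1]$ for type $1$ and $[2]$ for type $2$. Apart from identities and $0\subset[3]$, these six are the only indecomposable inclusions~\cite{rs}.

\begin{theorem}[\cite{ku,kk}]\label{t:kk}
Non-elliptic webs correspond bijectively to the paths in $\mathbb N^2$ from $0$ to $0$ with differences as in the table. If the states of legs $i$ and $i+1$ occur on the left of one of the following rules, then the web has the indicated feature at gap $i$. Removing it replaces these states by those on the right and leaves the other states unchanged.
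\[
\begin{array}{lll}
\text{different types:}&\text{cap}&(1,-1)\mapsto\emptyset,\\
\text{different types:}&\wH&(1,0)\mapsto(0,1),\quad(0,-1)\mapsto(-1,0),\quad(0,0)\mapsto(-1,1),\\
\text{equal types:}&\wY&(1,0)\mapsto1,\quad(1,-1)\mapsto0,\quad(0,-1)\mapsto-1.
\end{array}
\]
\end{theorem}

We call these the \emph{growth rules}. Removing an $\wH$ interchanges the two types, and removing a $\wY$ produces a leg of the other type.

\begin{lemma}\label{l:feature}
Let $W$ be non-elliptic, and let $W_0$ be obtained by removing a feature at a gap $i$ with $0<i<m$. Then the paths of $W$ and $W_0$ agree at all other gaps. The removal is a growth rule, except possibly for an $\wH$ with $\lambda_{i-1}\neq\lambda_{i+1}$.
\end{lemma}

\begin{proof}
For a cap or a $\wY$, apply the appropriate rule backwards to the path of $W_0$. The result stays in $\mathbb N^2$, and its web is $W$.

For an $\wH$, a transverse path through the face at gap $i$ can be pushed out of that face. This leaves its weight unchanged, or removes $(1,1)$, or replaces $(2,0)$ by $(0,1)$ or $(0,2)$ by $(1,0)$. So the least weights at the other gaps agree. If $\lambda_{i-1}=\lambda_{i+1}$, the two states in $W_0$ are $(1,-1)$, $(0,0)$ or $(-1,1)$. The first two would give $W$ a face with two or four sides. In the third case we again apply the rule backwards.
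\end{proof}

To \emph{open} a leg which ends at a vertex is to delete the leg and the vertex and to prolong the other two edges to the boundary. To \emph{join} two adjacent legs is to reverse this if their types are equal, and to connect them directly if their types differ.

\begin{lemma}\label{l:ladder}
Suppose that a non-elliptic web has consecutive legs as follows: one of type $1$ and state $1$, then $r$ of type $2$ and state $1$, then one of type $1$ and state $0$. Opening one of the $r$ middle legs replaces it by two legs of type $1$ with states $0,1$, and leaves the other states unchanged.
\end{lemma}

\begin{proof}
The growth rules reduce such a string to $r+1$ legs of type $2$ and state $1$ by removing a zigzag with $2r+1$ vertices. The proposed new string consists of two strings of the same form, so it reduces to the same web by the removal of two zigzags. Joining its two new legs turns these into the single zigzag.
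\end{proof}

\subsection{The variety of a web}

Let $W$ be non-elliptic, with leg types $\varepsilon_i$ and path $\lambda$. Let $\X(W)$ be the variety of chains in which $M_i/M_{i-1}\cong[\varepsilon_i]$ and $M_i$ has type $\lambda_i$. The table shows that it is non-empty. The isomorphism class of each $M_i$ is fixed, so $\X(W)$ is the image of an open subset of $\prod_i\Hom_R(M_{i-1},M_i)$. Hence it is irreducible, and a general member gives a general sequence of morphisms in $\mathcal P$ between objects of types $\lambda_i$. In such a sequence, the morphism at a leg of state $1$ is a split monomorphism, and the morphism at a leg of state $-1$ is a split epimorphism.

A cyclic module has a unique composition series. So the chains with steps $[\varepsilon_i]$ form an open subset of the Springer fibre of complete $t$-stable flags in $R^r$. By~\cite{sp}, fixing the Jordan types of the terms divides the Springer fibre into irreducible pieces of equal dimension. It follows that the closures $\cX(W)$ are the irreducible components of the variety of chains with steps $[\varepsilon_i]$.

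Let $W_0$ be obtained by removing a feature at gap $i$, with $0<i<m$. From a chain in $\X(W_0)$ we form a chain with one step $C$ in place of the legs $i,i+1$, as follows.
\begin{itemize}
\item For a cap, add a trivial chain to create a new step $C=R$.
\item For a $\wY$ with $\varepsilon_i=1$, keep the step $C=[2]$.
\item For a $\wY$ with $\varepsilon_i=2$, add a trivial chain so that $C=[1]\oplus R$.
\item For an $\wH$, forget the $i$th term. Then $C\cong[1]\oplus[2]$, since $C\cong R$ would force the states $(1,-1)$ in $W_0$.
\end{itemize}
Now insert any submodule which divides $C$ into steps $[\varepsilon_i]$ and $[\varepsilon_{i+1}]$. We call the result a \emph{refinement}. In each case the possible submodules form one orbit of the connected group $\Aut C$. So refinement preserves irreducibility, and degenerations of chains with step $C$ lift to their refinements.

\begin{lemma}\label{l:refine}
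The refinements of the chains in $\X(W_0)$ form a dense subset of $\cX(W)$.
\end{lemma}

\begin{proof}
Since $\cX(W)$ is a component, it is enough to show that a general $M\in\X(W)$ is such a refinement. Put $C=M_{i+1}/M_{i-1}$. In the stable category, $C$ is the cone of $M_{i-1}\to M_{i+1}$.

For a cap or a $\wY$, leg $i$ has state $1$ or leg $i+1$ has state $-1$. So the composite $P(M_{i-1})\to P(M_{i+1})$ is a general morphism. Its cone is $0$ for a cap and $[3-\varepsilon_i]$ for a $\wY$. Forgetting $M_i$ and splitting off the free part of $C$ therefore gives a chain in $\X(W_0)$.

For an $\wH$, the states are not $(1,-1)$, so $C\cong[1]\oplus[2]$. The inclusion $M_{i-1}\subset M_{i+1}$ is then the direct sum of an identity and one inclusion of each type from the table. Let $M_i'$ be the intermediate submodule obtained by performing only the inclusion of type $\varepsilon_{i+1}$. We claim that replacing $M_i$ by $M_i'$ gives a chain in $\X(W_0)$.

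If $\lambda_{i+1}-\lambda_{i-1}\neq0$, then it is a sum of one vector of each type in only one way, and the claim follows from Lemma~\ref{l:feature}. Otherwise the states are $(0,0)$. A general composite is then invertible on the summands $[\varepsilon_{i+1}]$ and has corank one on the summands $[\varepsilon_i]$. So the two inclusions are $0\subset[\varepsilon_i]$ and $[\varepsilon_i]\subset[3]$, and the new states are $(-1,1)$, as required.
\end{proof}

A chain is the same as a sequence of lattices $L_0\subseteq\dots\subseteq L_m=t^{-3}L_0$. Its \emph{rotation} is $L_1\subseteq\dots\subseteq L_m\subseteq t^{-3}L_1$. The rotation $\rho W$ of a web is obtained by moving its first leg past $\infty$.

\begin{lemma}\label{l:rotate}
Rotation carries $\cX(W)$ to $\cX(\rho W)$.
\end{lemma}

\begin{proof}
This is clear if $W$ is empty or a single arc. Otherwise gaps $0$ and $1$ are not both caps, so by Lemma~\ref{l:curv} there is a feature at some other gap. Refinement at that gap commutes with rotation. Apply Lemma~\ref{l:refine} and induction on the number of vertices plus legs.
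\end{proof}

\begin{lemma}\label{l:join}
Let $W'$ and $W$ be non-elliptic, with $W$ obtained from $W'$ by joining legs $i$ and $i+1$. For general $M'\in\X(W')$, the chain obtained by forgetting $M'_i$ is a limit of chains which lie in $\X(W)$ up to trivial summands.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:rotate} we may rotate, provided that we do not separate the two legs. Let their types be $a$ and $b$.

Suppose first that $W'$ has a cap at gap $i+1$, and let $W_0$ be the result of removing it. Then $W$ is $W_0$ if $a\neq b$, and is $W_0$ with a $\wY$ attached if $a=b$. By Lemma~\ref{l:refine}, our chain arises from a member of $\X(W_0)$ by enlarging its $i$th step to $[a]\oplus R$ and inserting the submodule $[a]\oplus t^{3-b}R$.

If $a+b\leq3$, this submodule is the limit as $z\to0$ of the submodules generated by $(1,zt^{3-a-b})$. These are isomorphic to $[a+b]$ and have quotient $[3-b]$. If $a=b=2$, it is a limit of maximal submodules isomorphic to $[1]\oplus R$. In each case the nearby chains lie in $\cX(W)$ up to trivial summands, by Lemma~\ref{l:refine}. A cap at gap $i-1$ is treated dually.

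Otherwise gaps $i-1$ and $i+1$ have curvature at most $2$. Gap $i$ has curvature $0$, since $W$ is non-elliptic. Rotate so that $i=1$. By Lemma~\ref{l:curv}, $W'$ has a feature at some other gap, and this is also a feature of $W$. Remove it from both webs, apply induction on the number of vertices plus legs, and lift the degeneration to the refinements.
\end{proof}

For an admissible web we separate the legs at each marked point slightly, so that it becomes a non-elliptic web with all legs of type $1$.

\begin{prop}\label{p:components}
Let $V$ be admissible of weight $a$. Keeping only the terms with indices $a_1+\dots+a_i$ maps $\cX(V)$ onto an irreducible component $\Z(V)$ of $\mathcal S(a)$. Every component arises from exactly one $V$.
\end{prop}

\begin{proof}
The variety $\mathcal S(a)$ is equidimensional, and its dimension is that of the Springer fibre minus $\sum_i\binom{a_i}2$~\cite{sp,bo}. Its preimage in the Springer fibre is a bundle of products of complete flag varieties. So its components correspond to those $\cX(V)$ which lie in this preimage.

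Let $j$ be a gap between two legs at one marked point. If $V$ has a $\wY$ there, then $M_{j+1}/M_{j-1}$ is cyclic for general $M$, so $\cX(V)$ is not in the preimage. If not, the states of the two legs weakly increase. Then $M_{j+1}/M_{j-1}$ is semisimple, because a cyclic quotient would give strictly decreasing states. The component $\cX(V)$ is therefore closed under arbitrary changes of $M_j$. If this holds for all such $j$, then every complete flag in each of the $n$ steps is $t$-stable, so these steps are semisimple.
\end{proof}

\section{Intersection numbers as upper bounds}

\begin{definition}
A \emph{configuration} $S$ is a pair $(V,W)$ of non-elliptic webs with distinct endpoints in a specified order. A \emph{position} of $S$ is a pair of representatives, with the endpoints in that order, which meet transversely and away from their vertices. A crossing is \emph{positive} if the tangents to $V$ and $W$ form a positively oriented basis, and \emph{negative} otherwise. Its \emph{weight} is $1/3$ or $2/3$ respectively. We write $I^-(S)$ for the least total weight of a position.
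\end{definition}

Number all the legs of $S$ together, as $1,\dots,m$. Index chains and paths accordingly, repeating a term at each leg of the other web. Put
\[
\iota(S)=\min_{M\in\X(V),\,N\in\X(W)}\Big(h(M,N)-\frac13\sum_{s}\dim(M_s/M_{s-1})\dim N_s\Big).
\]
The minimum is attained at a general pair. The expression is unchanged by adding trivial chains to $M$ or $N$, since $h(T_j,N)=\dim N_j$ and $h(M,T_j)=\dim M_m/M_{j-1}$.

Suppose that $S'$ is obtained from $S$ by interchanging two adjacent legs of different webs. A position of $S'$ gives a position of $S$ with one more crossing, next to the boundary. Its weight $c(S,S')$ is given by
\[
\begin{array}{c|cc}
&\text{equal types}&\text{different types}\\ \hline
\text{the leg of $V$ is second in $S$}&2/3&1/3\\
\text{the leg of $V$ is first in $S$}&1/3&2/3
\end{array}
\]

\begin{lemma}\label{l:swap}
In this situation, $\iota(S)\leq\iota(S')+c(S,S')$.
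\end{lemma}

\begin{proof}
Let the legs of $V$ and $W$ have types $a$ and $b$. When the leg of $V$ is second, each homomorphism of chains induces a map $[a]\to[b]$ between the two steps. The homomorphisms for the other order are those which induce zero.

The induced maps form a space of dimension at most $\min(a,b)$. Every map which factors through $R$ occurs, since $R$ is projective and injective, so the dimension is at least $\max(0,a+b-3)$. The normalising terms for the two orders differ by $ab/3$. The upper and lower bounds now give the two rows of the table.
\end{proof}

\begin{prop}\label{p:upper}
For every configuration, $\iota(S)\leq I^-(S)$.
\end{prop}

\begin{proof}
If two legs of one web are adjacent in a configuration, the term of the chain between them plays no part in $h$. So, by Lemma~\ref{l:join} and semicontinuity, joining them does not increase $\iota$.

We show that $\iota(S)$ is at most the weight of any given position, by induction on its number of vertices plus crossings. If there are none, the webs consist of disjoint arcs. These can be removed one at a time as trivial summands, and $\iota(S)=0$.

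Otherwise, follow some leg from the boundary until it first meets a vertex or a crossing. If it meets a vertex, open the leg. This keeps the weight, does not decrease $\iota$, and removes a vertex.

If it meets a crossing, cut the edge of the other web just beside the crossing, and run both loose ends to the boundary alongside the leg. This undoes a join, so it does not decrease $\iota$. The crossing now lies on two adjacent legs, and we remove it using Lemma~\ref{l:swap}. All the webs which occur are non-elliptic.
\end{proof}

We end the section with two lemmas for constructing positions.

\begin{lemma}\label{l:square}
Let two webs be in transverse position. Suppose that one is non-elliptic and the other has a square face $f$. Then the first can be moved off the closure of $f$ without increasing the total weight.
\end{lemma}

\begin{proof}
The part of the first web inside $f$ is non-elliptic. Suppose that it is non-empty. Since $f$ has only four corners, Lemma~\ref{l:curv} gives a gap whose curvature exceeds the number of corners in it. Push the feature at that gap out of $f$, across those corners.

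Reversing a strand turns a weight $w$ into $1-w$, and a strand circling a vertex crosses its three edges with the same weight. So, for some $w\in\{1/3,2/3\}$, the weight of the crossings involved changes as follows.
\[
\begin{array}{c|ccc}
\text{corners}&0&1&2\\ \hline
\text{cap}&1\to0&2w\to1-w&1\to1\\
\wY&2w\to1-w&1\to1&\\
\wH&1\to1&&
\end{array}
\]
It never increases, while the number of vertices plus legs inside $f$ decreases.
\end{proof}

Call a leg \emph{ascending} if it has state $1$. Suppose that two consecutive legs of one web are ascending and have different types. To \emph{exchange} them is to replace that web by the non-elliptic web in which the two types are interchanged and all states are kept. The endpoints stay where they are.

\begin{lemma}\label{l:exchange}
Let $S'$ be obtained from $S$ by an exchange. If the two legs are adjacent in $S$, then $I^-(S)\leq I^-(S')$.

Suppose instead that there are $j$ legs between them, all of type $2$, and that the exchanged legs are either legs of $W$ with types $(2,1)$ in $S$ or legs of $V$ with types $(1,2)$ in $S$. Then $I^-(S)\leq I^-(S')+j/3$.
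\end{lemma}

\begin{proof}
Let $U$ be the web concerned and $U'$ its replacement. Take an optimal position of $S'$ and attach an $\wH$ to the two legs of $U'$ near the boundary. Its middle edge crosses the $j$ intervening legs. Under the hypotheses these crossings are positive, so they add $j/3$ to the weight.

The web $U'$ has no cap at this gap. If it has no $\wH$ there either, the new web is non-elliptic, and by Lemma~\ref{l:feature} it is $U$. If it has an $\wH$, then by the same lemma the new web is $U$ with two copies of $\wH$ attached, and these enclose a square. Move the other web off the square by Lemma~\ref{l:square}. Deleting the two middle edges, and reversing the two remaining sides, then gives $U$ with no change of crossings.
\end{proof}

\section{Intersection numbers as maxima over subobjects}

\subsection{The lower bound}

Let $S=(V,W)$ be a configuration, and let $\lambda$ and $\mu$ be the paths of $V$ and $W$. A \emph{sequence} for $S$ is a diagram $P_0\to\dots\to P_m$ in $\mathcal P$, with $P_s$ of type $\mu_s$ and with identity maps at the legs of $V$. A \emph{subobject} $E$ is a family of graded $\partial$-stable subspaces $E_s\subseteq P_s$ compatible with the maps. The $E_s$ need not belong to $\mathcal P$. If $\mu_s=(p,q)$, put
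\[
e(E_s)=\Big(\dim E_s^1-\frac{p+2q}3,\ \dim E_s^2-\frac{2p+q}3\Big).
\]
Using the standard scalar product, define
\[
v(E)=\sum_s(\lambda_s-\lambda_{s-1})\cdot e(E_s),\qquad \ell(S)=\min_P\max_E v(E).
\]
Only the legs of $V$ contribute to $v$. Since Grassmannians are projective, $\max_E v(E)$ is upper semicontinuous in $P$. So the minimum is attained by a general sequence.

\begin{lemma}\label{l:lower}
We have $\ell(S)\leq\iota(S)$.
\end{lemma}

\begin{proof}
Let $M\in\X(V)$ and $N\in\X(W)$, and let $E$ be a subobject of $P(N)$. For $a=1,2$ let $G(s,a)\subseteq N_s[t^a]$ be the preimage of $E_s^a$. Put $G(s,0)=0$ and $G(s,3)=N_s$. These spaces increase with $s$ and $a$, and $tG(s,a)\subseteq G(s,a-1)$.

Choose a basis of $M_m$ adapted to the two filtrations $M_s$ and $M_m[t^a]$. Consider the linear maps $f$ which send each basis vector $z$ of bidegree $(s,a)$ into $G(s,a)$. They satisfy $f(M_s)\subseteq N_s$ and $tf(z)-f(tz)\in G(s,a-1)$. If $x_{s,a}$ basis vectors have bidegree $(s,a)$, then counting unknowns and equations gives
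\[
h(M,N)\geq\sum_{s,a}x_{s,a}\big(\dim G(s,a)-\dim G(s,a-1)\big).
\]
We have $\lambda_s-\lambda_{s-1}=(x_{s,1}-x_{s,2},\,x_{s,2}-x_{s,3})$, and the $a$th entry of $e(E_s)$ is $\dim G(s,a)-\frac a3\dim N_s$. So the right hand side equals
\[
v(E)+\frac13\sum_s\dim(M_s/M_{s-1})\dim N_s .\qedhere
\]
\end{proof}

\subsection{Elementary moves}

Call a passage from $S$ to another configuration $S'$ \emph{good} if there is a number $w$ with
\[
I^-(S)\leq I^-(S')+w\quad\text{and}\quad\ell(S)\geq\ell(S')+w .
\]
We shall reduce every configuration to the empty one by good moves.

A non-empty configuration has a first leg $\delta$ which is not ascending. Call the web containing $\delta$ and its legs \emph{active}, and call the other web and its legs \emph{passive}. Reversing all orientations, and interchanging the two degrees in $\mathcal P$, preserves $I^-$ and $\ell$. We may therefore assume that $\delta$ has type $1$. Put
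\[
\beta=2\ \text{ if $V$ is active},\qquad\beta=1\ \text{ if $W$ is active}.
\]
If $\delta$ has state $0$, let $\gamma$ be the last active leg of type $1$ before it. This exists because the path stays in $\mathbb N^2$. The active legs between $\gamma$ and $\delta$ are then ascending of type $2$. In a general sequence, all maps before $\delta$ are split monomorphisms.

\begin{lemma}\label{l:moves}
The following moves on two adjacent legs of $S$ are good.
\begin{enumerate}
\item[(a)] Exchanging two ascending legs of one web.
\item[(b)] Applying the growth rule to $\delta-1$ and $\delta$, if $\delta-1$ is active.
\item[(c)] Interchanging $\delta-1$ and $\delta$, if $\delta-1$ is passive, and either $\delta$ has state $-1$ or $\delta-1$ has type $\beta$.
\item[(d)] Interchanging $\gamma$ and $\gamma+1$, if $\delta$ has state $0$ and $\gamma+1$ is passive of type $3-\beta$.
\end{enumerate}
\end{lemma}

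\begin{proof}
Take $w=0$ in (a) and (b), and $w=c(S,S')$ in (c) and (d). The inequality for $I^-$ follows from Lemma~\ref{l:exchange} in case (a), and by attaching the feature or the crossing in the other cases. For the inequality for $\ell$, fix a general sequence $P$ for $S$.

Suppose that (a) or (b) is applied to $W$. Then $\max v$ depends only on the composite of the two maps concerned. For a cap this is an isomorphism, and for a $\wY$ we use it as a single map. In the other cases it factors through an object of the new intermediate type, as in the proof of Lemma~\ref{l:refine}. We obtain a sequence for $S'$ with the same maximum.

In all remaining cases we use the same maps for $S'$ as for $S$. Given a subobject $E'$ for $S'$, we construct a subobject $E$ for $S$ with $v(E)\geq v(E')+w$. Terms which are not mentioned are kept.

Suppose that (a) or (b) is applied to $V$. We use one subspace at both legs. In (a) take the larger of the two subspaces of $E'$. For a cap take the preceding subspace, and for a $\wY$ take the subspace at the merged leg. For an $\wH$, let $F\subseteq G$ be the two subspaces of $E'$, and take $(F^1+\partial G^2)\oplus G^2$. Since $\partial F^2\subseteq F^1$, we have the required inequality
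\[
2\dim G^2-\dim(F^1+\partial G^2)\geq\dim G^2+\dim F^2-\dim F^1 .
\]

In (c) with $V$ active, replace the subspace at the moving leg of $V$ by its image. Its dimensions are unchanged, and the change in the constants in $e$ adds exactly $w$.

In (c) with $W$ active, replace the subspace at the moving leg of $V$ by its preimage. If $\delta$ has state $-1$, both dimensions rise by $1$. Then $v$ gains $1/3$ if the leg of $V$ has type $1$, and $2/3$ if it has type $2$. If $\delta$ has state $0$, then $\dim P^1_{\delta-1}=\dim P^1_\delta$. So the dimension in degree $1$ does not fall, and $v$ gains at least $1/3$.

In (d) we have $w=1/3$. If $V$ is active, choose a linear form $\psi$ on $P_\delta^1$ which vanishes on $P_\gamma^1+\partial P_\delta^2$ but not on $P^1_{\gamma+1}$. For $\gamma<s\leq\delta$, intersect the degree $1$ part of $E'_s$ with $\ker\psi$. Then put $E_\gamma=E_{\gamma+1}\cap P_\gamma$, so that $E^1_\gamma=E^1_{\gamma+1}$. In this range, degree $1$ enters $v$ only at the moving leg, with coefficient $1$, and at $\delta$, with coefficient $-1$. If the dimension falls at the former, it also falls at the latter. The constants add $1/3$.

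If $W$ is active in (d), the kernel of $P_\gamma\to P_\delta$ is a line in degree $2$ which is not contained in $P_{\gamma-1}$. Add this line to the subspace at the moving leg of $V$ and to all later subspaces before $\delta$. The moving leg gains $1-2/3$, and no other term decreases.
\end{proof}

\subsection{The main step}

We need two observations, both of a standard kind. Suppose that $\delta$ has state $0$. Let $\mathcal L$ be the lattice of subobjects of the diagram obtained from $P$ by omitting the terms $P_s$ with $\gamma\leq s<\delta$. For a subspace $F\subseteq P^a_\delta$, let $\langle F\rangle$ be the function $E\mapsto\dim(E_\delta^a\cap F)$ on $\mathcal L$. Consider a function
\begin{equation}\label{e:form}
\Phi=\nu+\sum_i c_i\langle F_i\rangle,\qquad c_i\geq0,
\end{equation}
where $\nu$ is an affine function of the dimensions of the $E_s^a$. It is supermodular, so for all $E,K\in\mathcal L$,
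\begin{equation}\label{e:super}
\Phi(E)\leq\Phi(E\cap K)+\big(\Phi(E+K)-\Phi(K)\big).
\end{equation}
The first observation is that the first term on the right depends on each $F_i$ only through its intersection with $K_\delta$, and the bracket only through its sum with $K_\delta$. If $K$ maximises $\Phi$, these two terms are at most $\Phi(K)$ and $0$.

The second observation concerns $\Phi_\theta=\Phi_0+\theta d$, where $\Phi_0$ and $d$ take finitely many values. Suppose that $\max\Phi_0=D<\max\Phi_1$, and take the largest $\theta\in[0,1]$ with $\max\Phi_\theta\leq D$. Then there is a $K$ with
\begin{equation}\label{e:wall}
\theta<1,\qquad\max\Phi_\theta=\Phi_\theta(K)=D,\qquad d(K)>0 .
\end{equation}

\begin{prop}\label{p:main}
Let $\delta$ have state $0$. Let $\gamma<x<y<\delta$, where $x$ and $y$ are passive legs of types $\beta$ and $3-\beta$, and suppose that the $j\geq1$ legs between them are active. Then either exchanging $x$ and $y$ is good, or opening the leg $x+1$ is good.
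\end{prop}

\begin{proof}
Let $S'$ and $S''$ be the results of the exchange and of the opening. The states in $S''$ are given by Lemma~\ref{l:ladder}. We have $I^-(S)\leq I^-(S')+j/3$ by Lemma~\ref{l:exchange}, and $I^-(S)\leq I^-(S'')$ by joining the two new legs. Put $D=\ell(S)$ and fix a general sequence $P$. We must show that
\[
\ell(S')\leq D-j/3\qquad\text{or}\qquad\ell(S'')\leq D .
\]
Whichever web is active, the exchange lowers the sum of the constants in $v$ by $j/3$, and the opening leaves it unchanged.

\smallskip
\noindent\textbf{Case 1: $V$ is active.}
Regard the $P_s$ with $s\leq\delta$ as summands of $P_\delta$. Put $F_s=P_s^2$ and
\[
A=F_\gamma+\partial P_\delta^1=\{z\in P_\delta^2:\partial z\in P_\gamma^1\}.
\]
Apart from constants, the legs $\gamma$ and $\delta$ contribute
\[
\dim E_\gamma^1-\dim E_\delta^1+\dim E_\delta^2\leq\dim\{z\in E_\delta^2:\partial z\in E_\gamma^1\}\leq\langle A\rangle(E)
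\]
to $v$. Hence $v\leq\Phi_0$, where
\[
\Phi_0=\nu+\langle A\rangle+\sum_s\langle F_s\rangle .
\]
Here $s$ runs over the legs of $V$ strictly between $\gamma$ and $\delta$, and $\nu$ collects the constants and the terms of all other legs.

Every value of $\Phi_0$ is a value of $v$. Indeed, given $E\in\mathcal L$, for $\gamma\leq s\leq\delta$ use $E_\delta^2\cap F_s$ in degree $2$ and $(E_\delta^1\cap P_\gamma^1)+\partial(E_\delta^2\cap F_s)$ in degree $1$. Thus $\max\Phi_0=D$.

Put $F=F_x=\dots=F_{y-1}$ and
\[
d=\langle A+F\rangle+\langle A\cap F\rangle-\langle A\rangle-\langle F\rangle\geq0 .
\]
In $S''$, apply the estimate above to $\gamma$ and the first new leg, and then to the second new leg and $\delta$. These pairs contribute at most $\langle A\cap F\rangle$ and $\langle A+F\rangle$. So $\ell(S'')\leq\max\Phi_1$, where $\Phi_\theta=\Phi_0+\theta d$. We may therefore assume that $\max\Phi_1>D$, and choose $\theta$ and $K$ as in~\eqref{e:wall}. Note that $\Phi_\theta$ has the form~\eqref{e:form}.

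Write $Q=K_\delta^2$. Since $d(K)>0$, there is an element $u=a+b$ of $Q$, with $a\in A$ and $b\in F$, which is not in $(Q\cap A)+(Q\cap F)$. It follows that $b\notin Q+(A\cap F)$. Choose a linear form $\varphi$ on $P_\delta^2$ which vanishes on $Q+(A\cap F)$ and has $\varphi(b)=1$. Put
\[
g(z)=z-\varphi(z)u .
\]
This automorphism is the identity on $Q$ and on $P_\delta^2/Q$. So $gF_s$ and $F_s$ have the same intersection with $Q$ and the same sum with $Q$.

Let $\Phi_0'$ be $\Phi_0$ with every $F_s$ in the sum replaced by $gF_s$. Let $d'$ be $d$ with its last term replaced by $-\langle gF\rangle$. By~\eqref{e:super}, we have $\Phi_0'+\theta d'\leq D$. Also $d'\geq-1$, because $F$ and $gF$ have a common hyperplane. So $\Phi_0'\leq D+\theta<D+1$. The values of $\Phi'_0$ lie in $D+\mathbb Z$, and hence $\Phi_0'\leq D$.

We now compare the two flags with $A$. For $s\leq x$, the map $g$ fixes $A\cap F_s$ pointwise; in particular $gF_\gamma=F_\gamma$. For $s\geq x$, the space $A\cap gF_s$ contains $A\cap F_s\cap\ker\varphi$, and also the vector $g(b)=-a$, which is not in $\ker\varphi$. Therefore
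\[
\dim(A\cap gF_s)\geq\dim(A\cap F_s)+\begin{cases}1&\text{if }x\leq s<y,\\0&\text{otherwise.}\end{cases}
\]
The right hand side rises by one exactly at the legs of $W$ which have type $1$ in $S'$. These inequalities thus define a Schubert variety of flags between $F_\gamma$ and $P_\delta^2$, and a general flag $F'_s$ in it satisfies them with equality. By semicontinuity, the function $\Phi_0$ formed from $F'_s$ is still at most $D$.

Choose a linear section $\sigma$ of $\partial\colon P_\delta^1\to\partial P_\delta^1$ with $\sigma(\partial P^1_\gamma)\subseteq P_\gamma^1$. The objects
\[
\big(\partial F'_s+\sigma(F'_s\cap\partial P_\delta^1)\big)\oplus F'_s
\]
of $\mathcal P$ increase from $P_\gamma$ to $P_\delta$ and have the types prescribed by $S'$. They give a sequence for $S'$ on which $v\leq D-j/3$.

\smallskip
\noindent\textbf{Case 2: $W$ is active.}
For vector spaces $X\subseteq Y$, let $C(X,Y)\in\mathcal P$ be $Y$ in degree $1$ and $X\oplus Y/X$ in degree $2$, with $\partial$ given by the inclusion and the projection. This is functorial in the pair, and has type $(\dim Y/X,\dim X)$.

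As $P$ is general, $P_{\gamma-1}\to P_\delta$ is a split monomorphism, and $P_{\delta-1}\to P_\delta$ is bijective in degree $1$. We can therefore write
\[
P_\delta=P_{\gamma-1}\oplus C(\Omega,\Omega),\qquad P_s=P_{\gamma-1}\oplus C(X_s,Y_s)\quad(\gamma\leq s<\delta).
\]
Here the $X_s$ are increasing subspaces of a vector space $\Omega$, with $X_\gamma=0$, and $Y_s=X_s\oplus Y_\gamma$ for a line $Y_\gamma$. For $X\subseteq\Omega$, abbreviate $\langle P_{\gamma-1}^a\oplus X\rangle$ to $\langle X\rangle_a$.

The legs of $V$ between $\gamma$ and $\delta$ are ascending. So $v$ is largest when each $E_s$ in this range is the full preimage of $E_\delta$. Hence $D=\max\Phi_0$, where
\[
\Phi_0=\nu+\sum_{s\text{ of type }1}\langle Y_s\rangle_1+\sum_{s\text{ of type }2}\langle X_s\rangle_2
\]
and the sums run over these legs. In the same way $\ell(S')\leq\max\Phi_1-j/3$, where $\Phi_\theta=\Phi_0+\theta d$ and
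\[
d=\langle Y_y\rangle_1-\langle Y_x\rangle_1-\langle X_y\rangle_2+\langle X_x\rangle_2 .
\]
So we may assume that $\max\Phi_1>D$, and choose $\theta$ and $K$ as in~\eqref{e:wall}. Again $\Phi_\theta$ has the form~\eqref{e:form}.

Let $Q_a$ be the image of $K_\delta^a$ in $\Omega$. Then $Q_2\subseteq Q_1$, because $K_\delta$ is $\partial$-stable. Consider the connected groups
\begin{align*}
\Gamma_1&=\{g\in\mathrm{GL}(\Omega):(g-1)\Omega\subseteq Q_1\cap Y_y,\ (g-1)X_x=0\},\\
\Gamma_2&=\{g\in\mathrm{GL}(\Omega):(g-1)\Omega\subseteq Y_y,\ (g-1)(Q_2+X_x)=0\}.
\end{align*}
For $g_a\in\Gamma_a$, define $\Phi_0'$ and $d'$ by replacing every $Y_s$ by $g_1Y_s$ and every $X_s$ by $g_2X_s$. This preserves $Y_s+Q_1$ and $X_s\cap Q_2$.

Apply~\eqref{e:super} to $\Phi_0'+\theta d'$. Its first term depends only on $g_1$, and its bracket only on $g_2$. Both groups preserve the relevant $Q_a$, so the value at $K$ is constant. The maxima of the two terms over $E$ are therefore upper semicontinuous, and at the identity they are $D$ and $0$. Hence there are dense open subsets $O_a\subseteq\Gamma_a$ such that
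\[
\Phi_0'+\theta d'\leq D\qquad\text{for all }(g_1,g_2)\in O_1\times O_2 .
\]

We claim that there is such a pair with $g_1Y_x\subseteq g_2X_y$. Work in $Y_y/X_x$, which is the direct sum of the line $L=Y_x/X_x$ and the hyperplane $J=X_y/X_x$. Let $\bar Q_a$ be the image of $Q_a\cap Y_y$. The lines $g_1L$ with $g_1\in O_1$ contain a dense open set of the lines in $L+\bar Q_1$. The hyperplanes $g_2J$ with $g_2\in O_2$ contain a dense open set of the hyperplanes through $J\cap\bar Q_2$. The evaluation pairing between $L+\bar Q_1$ and $(J\cap\bar Q_2)^\perp$ has rank
\[
\dim(L+\bar Q_1)-\dim(J\cap\bar Q_2)=d(K)+1\geq2 .
\]
Its zero locus in the product of the two projective spaces is therefore irreducible and projects onto both factors. So it meets the product of the two open sets, which proves the claim.

Fix such a pair and put $Y=g_1Y_x$. Then $X_x$ is a hyperplane of $Y$. Together with $\partial$-stability, this gives
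\[
\langle Y_y\rangle_1-\langle Y\rangle_1\geq\langle Y_y\rangle_1-\langle X_x\rangle_1-1\geq\langle g_2X_y\rangle_2-\langle X_x\rangle_2-1 .
\]
So $d'\geq-1$, and as in Case 1 we conclude that $\Phi_0'\leq D$.

It remains to realise these flags by a sequence for $S''$. Take the following increasing chain of pairs of subspaces:
\begin{itemize}
\item $(X_s,g_1Y_s)$ for $\gamma\leq s\leq x$;
\item $(Y,Y)$ and $(Y,Y+g_2Y_\gamma)$ at the two new legs;
\item $(X,X+g_2Y_\gamma)$ at the remaining legs before $y$, with $X$ increasing from $Y$ to $g_2X_y$ by one dimension at each leg;
\item $(g_2X_s,Y_s)$ for $y\leq s<\delta$, where $Y_s=g_1Y_s=g_2Y_s$.
\end{itemize}
Applying $P_{\gamma-1}\oplus C(-,-)$ gives a sequence with the types prescribed by $S''$. On it we have $v\leq\Phi'_0\leq D$.
\end{proof}

\begin{theorem}\label{t:minmax}
For every configuration $S$, we have $I^-(S)=\iota(S)=\ell(S)$.
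\end{theorem}

\begin{proof}
By Lemma~\ref{l:lower} and Proposition~\ref{p:upper}, it is enough to prove $I^-(S)\leq\ell(S)$. Both sides vanish for the empty configuration. So it suffices to reduce the number of non-ascending legs by good moves.

\smallskip
\noindent\textbf{Claim.} If $\delta$ has state $0$, then good moves which affect only the legs from $\gamma$ to $\delta$ replace these legs by ascending ones.

\smallskip
We use induction on $\delta-\gamma$, and then on the number of pairs of passive legs in this range in which type $\beta$ precedes type $3-\beta$.

If $\delta=\gamma+1$, apply Lemma~\ref{l:moves}(b). Suppose that $\delta>\gamma+1$. If $\gamma+1$ is active or has type $3-\beta$, move (a) or (d) reduces $\delta-\gamma$. If $\delta-1$ is active or has type $\beta$, move (b) or (c) does so.

In the remaining case, $\gamma+1$ and $\delta-1$ are passive of types $\beta$ and $3-\beta$. So there are consecutive passive legs $x<y$ of these types. If exchanging them is good, we do so, and the number of pairs falls. By move (a), this includes the case $y=x+1$. Otherwise opening $x+1$ is good, by Proposition~\ref{p:main}. By Lemma~\ref{l:ladder}, this divides the range into two shorter ranges of the same kind. Apply the inductive hypothesis to the first and then to the second. This proves the claim.

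If $\delta$ has state $-1$, use move (c) until it follows an active leg, and then use move (b). This either removes $\delta$ with a cap or produces a leg of state $0$. The claim applies to that leg after reversing all orientations.
\end{proof}

\section{Intersection numbers and extension groups}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $M$ and $N$ have ranks $r$ and $s$. Let $S$ be the configuration $(V,W)$ in which, at each marked point, the legs of $V$ follow those of $W$. A map then respects the refined chains exactly when it respects the coarser chains of Proposition~\ref{p:components}. So Theorem~\ref{t:minmax} gives
\[
h(M,N)=I^-(V,W)+\frac13\sum_{i\geq j}a_ib_j
\]
for a general pair. With the roles of the webs reversed, it gives
\[
h(N,M)=I^+(V,W)+\frac13\sum_{i\leq j}a_ib_j .
\]
The two sums add up to $9rs+\sum_i a_ib_i$. The result now follows from Proposition~\ref{p:ext}.
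\end{proof}

A rigid module, meaning one with $\Ext^1_B(M,M)=0$, has no non-trivial first order deformations. Its orbit in $\mathcal S(a)$ is therefore open, and is dense in $\Z(V)$ for a unique admissible web $V$.

\begin{corollary}
Let $M$ and $N$ be rigid modules in $\CM(B)$, with webs $V$ and $W$ of weights $a$ and $b$. Then the formula of Theorem~\ref{t:main} holds for $M$ and $N$. In particular, $M\oplus N$ is rigid if and only if
\[
I^-(V,W)+I^+(V,W)=\frac23\sum_i a_ib_i .
\]
\end{corollary}

\begin{proof}
The product of the two orbits is dense and open in $\Z(V)\times\Z(W)$, and the formula is symmetric in $V$ and $W$.
\end{proof}

\begin{example}
The webs of rank one modules are tripods. The tripods with endpoints $\{1,3,5\}$ and $\{2,4,6\}$ have an optimal position with one crossing of each sign. So $I^-=I^+=1$, and the extension group has dimension $2$. If $V=W$ is a tripod, the displaced endpoints alternate in the same way. The formula then gives $1+1-2=0$, in agreement with the rigidity of rank one modules.
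\end{example}

\begin{remark}
For a pair in $\Z(V)\times\Z(W)$ which is not general, Proposition~\ref{p:ext} and semicontinuity show that the right hand side of Theorem~\ref{t:main} is a lower bound for $\dim\Ext^1_B(M,N)$. Our arguments use non-elliptic webs in a disc throughout, and do not treat $\mathrm{Gr}(k,n)$ for $k\geq4$ or other surfaces.
\end{remark}

\end{document}
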